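\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\widehat{\mathbb{C}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\modulus}{mod}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A length--area proof of the Covering Lemma]{A length--area proof of the Kahn--Lyubich Covering Lemma in finite and infinite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kahn--Lyubich Covering Lemma compares the moduli of two degenerate annuli related by a branched covering. Drach recently reproved it by means of hyperbolic area and extended it to maps of arbitrary degree with finitely many singular values. We give a shorter and more elementary proof of the extended statement. We find one short curve in the target disk and lift it. The area bound that produces this curve comes from a single application of the Cauchy--Schwarz inequality in the funnel of a punctured disk.
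\end{abstract}

\maketitle

\section{Introduction}

Under a branched covering of disks, the modulus of an annulus can change by a factor as large as the degree. Kahn and Lyubich \cite{KL} discovered that for a sufficiently degenerate annulus with a suitable collar, the degree can be replaced by a quantity that depends only on the collar and on the local degree over it. This result, the Covering Lemma, supplies the a priori bounds behind local connectivity and rigidity theorems for polynomials of higher degree; see, for example, \cite{KLLC, KvS}.

We know of two earlier proofs. In \cite{KL}, the lemma is deduced from the Quasi-Additivity Law, which rests on a combinatorial study of wide rectangles. Drach \cite{Dr} found a much shorter argument, based on the hyperbolic area method of \cite{Ye, DPU, PRW}, that also applies in infinite degree. In this note we simplify his argument. Besides Cauchy--Schwarz, we use only the Schwarz lemma, the maximum principle, and the textbook decomposition of a punctured disk into its convex core and a funnel.

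We say that a non-constant holomorphic map $f\colon U\to V$ has \emph{at most $D$ singular values} if $f\colon U\sm f^{-1}(S)\to V\sm S$ is a covering for some set $S\subset V$ of at most $D$ points. The following is \cite[Theorem 1]{Dr}, with the same $\eps$ and with $10$ in place of $32$.

\begin{theorem}[The Covering Lemma]\label{Thm:Main}
Consider open Jordan disks $\Lambda\Subset\Lambda'\Subset U$ and $B\Subset B'\Subset V$ in $\Cc$, and a non-constant holomorphic map $f\colon U\to V$ with at most $D\ge1$ singular values. Suppose that $f$ maps $\Lambda$ properly onto $B$, and $\Lambda'$ properly onto $B'$ with degree $d\le D$. If $\eta\in(0,1]$ and
\[
\modulus(U\sm\ovl\Lambda)<\eps:=\frac{\eta}{32\pi D^3},
\]
then
\begin{enumerate}
\item either $\modulus(U\sm\ovl\Lambda)>\eta^{-1}\modulus(B'\sm\ovl B)$,
\item or the collar assumption $\modulus(B'\sm\ovl B)\ge\eta\modulus(U\sm\ovl\Lambda)$ holds, and
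\[
\modulus(U\sm\ovl\Lambda)>\frac{\eta}{10d^2}\modulus(V\sm\ovl B).
\]
\end{enumerate}
\end{theorem}

The proof goes as follows. The inner half of the collar $B'\sm\ovl B$ has controlled area in the hyperbolic metric of $V\sm S$ (Lemma~\ref{Lem:Area}), so it contains a short curve around $B$. This curve lifts to a short curve around $\Lambda$, which bounds $\modulus(U\sm\ovl\Lambda)$ from below (Lemma~\ref{Lem:Length}).

\begin{remark}[Relation to earlier work]
The strategy of passing from the hyperbolic area of half the collar to hyperbolic length, and then to modulus, is Drach's. The simplification lies in how these steps are carried out.

In \cite{Dr}, the area bound takes three lemmas. One estimates the area of a superlevel set in $V$, through the isoperimetric inequality, the co-area formula and a differential inequality. Another, \cite[Lemma 2.2]{DPU}, compares the metrics of $V$ and $V\sm S$, and is proved by approximating both domains with finitely punctured spheres. The third transfers area to $U$. We need none of these, since Lemma~\ref{Lem:Area} bounds area directly in $V\sm S$, and only a curve is pulled back.

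Lemma~\ref{Lem:Length} is a weaker form of \cite[Lemma 3]{Dr}; the sharp inequality of this kind is due to Gehring \cite[Corollary 6]{Geh}, see also \cite{NRV}. We keep Drach's exponential weight, but the fundamental theorem of calculus replaces the convex hull, the Steiner formula and the isoperimetric inequality. This device is an adaptation of the upcrossing argument for volumes of tubes in \cite{JS}.
\end{remark}

\begin{remark}[Constants]
The gain from $32$ to $10$ is only bookkeeping: the estimates of \cite{Dr} give our inequality \eqref{Eq:Main} with $2$ in place of $8/3$. For maps of finite degree and a smaller $\eps$, the constant in \cite{KL} is $2$, which we do not recover.
\end{remark}

\section{Two preliminary lemmas}

For a hyperbolic domain $G$, we write $\ell_G$, $\dist_G$ and $\Area_G$ for length, distance and area in its complete metric of curvature $-1$.

The \emph{width} of an annulus $A$ is $\W(A):=1/\modulus A$. Thus $A$ is conformally a flat cylinder of height $1$, whose circumference and area are both $\W(A)$. This defines the \emph{flat metric} of $A$, its \emph{vertical segments} $\alpha_x$, $0\le x<\W(A)$, and its \emph{horizontal circles} $\beta_t$, $0<t<1$. If $A=G'\sm\ovl G$ for Jordan disks $G\Subset G'$, then the \emph{height} $t$ is a harmonic function on $A$, which we normalize to be $0$ on $\partial G'$ and $1$ on $\partial G$.

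For any measurable conformal metric on $A$, with length $\ell$ and total area $a$, Cauchy--Schwarz on each segment and on each circle gives the classical length--area inequalities (see \cite[Chapter 4]{Ahl})
\begin{equation}\label{Eq:LA}
\int_0^{\W(A)}\ell(\alpha_x)^2\,dx\le a,
\qquad
\int_0^1\ell(\beta_t)^2\,dt\le \W(A)\,a.
\end{equation}

We also recall the hyperbolic structure of a punctured disk; see, e.g., \cite[Chapter 2]{Bor}. Let $V$ be an open Jordan disk and let $S\subset V$ consist of $D+1\ge2$ points. The simple closed geodesic of $V\sm S$ that surrounds $S$, of length $L$, cuts $V\sm S$ into two parts. The inner part is the \emph{convex core}. Its ends are cusps and its Euler characteristic is $-D$, so its area is $2\pi D$ by Gauss--Bonnet. The outer part is the \emph{funnel}, the quotient of the sector $\{0<\arg\zeta<\pi/2\}$ of the upper half-plane by $\zeta\mapsto e^L\zeta$. In the coordinate $z=x+iy=\log\zeta$, the funnel is
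\begin{equation}\label{Eq:Funnel}
F=(\R/L\Z)\times(0,\pi/2)\quad\text{with the metric}\quad\frac{|dz|}{\sin y},
\end{equation}
and $y\to0$ corresponds to $\partial V$.

\begin{lemma}\label{Lem:Area}
For $V$ and $S$ as above and every closed Jordan disk $K\subset V$,
\[
\Area_{V\sm S}(K\sm S)\le\W(V\sm K)+2\pi D.
\]
\end{lemma}

\begin{proof}
The core contributes at most $2\pi D$, so it suffices to show that $K\cap F$ has area at most $\W(V\sm K)$. On $F\sm K$, write the flat metric of the annulus $V\sm K$ as $\sigma|dz|$ in the coordinate \eqref{Eq:Funnel}.

Suppose that the segment $\{x\}\times(0,\pi/2)$ meets $K$, and let $(x,y_0)$ be its lowest point in $K$. The part below this point joins $\partial V$ to $K$, so $\int_0^{y_0}\sigma\,dy\ge1$. By Cauchy--Schwarz,
\[
\int_{y_0}^{\pi/2}\frac{dy}{\sin^2y}=\cot y_0\le\frac1{y_0}\le\int_0^{y_0}\sigma^2\,dy.
\]
Now integrate over all such $x$. On the left we get at least the hyperbolic area of $K\cap F$. On the right we get at most the flat area of $V\sm K$, which is $\W(V\sm K)$.
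\end{proof}

\begin{lemma}\label{Lem:Length}
If $\Lambda\Subset U$ are open Jordan disks and a smooth Jordan curve $\gamma\subset U\sm\ovl\Lambda$ surrounds $\Lambda$, then
\[
\W(U\sm\ovl\Lambda)\le\frac{2\pi}3+\frac43\,\ell_U(\gamma).
\]
\end{lemma}

\begin{proof}
Put $\delta(z):=\dist_U(z,\gamma)$, and multiply the hyperbolic metric of $U$ by $e^{-\delta}$. Each vertical segment of $U\sm\ovl\Lambda$ contains a path from $\gamma$ to $\partial U$, along which the $1$-Lipschitz function $\delta$ runs from $0$ to $\infty$. Its new length is therefore at least $\int_0^\infty e^{-r}\,dr=1$, and the first inequality in \eqref{Eq:LA} gives
\begin{equation}\label{Eq:Weight}
\W(U\sm\ovl\Lambda)\le\int_U e^{-2\delta}\,d\!\Area_U.
\end{equation}

Parametrize $\gamma$ by hyperbolic arc length $s\in[0,\ell]$, where $\ell=\ell_U(\gamma)$. For $z\notin\gamma$, let $(r_s,\theta_s)$ be the hyperbolic polar coordinates of $z$ about $\gamma(s)$, with the angle measured from $\gamma'(s)$. Then $\partial_s r_s=-\cos\theta_s$. The maximum of a periodic function exceeds its initial value by at most half of its total variation over a period. Applied to $s\mapsto e^{-2r_s}$, this gives
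\[
e^{-2\delta(z)}=\max_s e^{-2r_s}\le e^{-2r_0}+\int_0^{\ell}e^{-2r_s}\,|\cos\theta_s|\,ds.
\]
Integrate over $z\in U$ and interchange the two integrals. In polar coordinates about any point, the area element is $\sinh r\,dr\,d\theta$. Since
\[
\int_0^\infty e^{-2r}\sinh r\,dr=\frac13
\qquad\text{and}\qquad
\int_0^{2\pi}|\cos\theta|\,d\theta=4,
\]
the right-hand side of \eqref{Eq:Weight} is at most $2\pi/3+4\ell/3$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}

Set
\[
X:=\W(U\sm\ovl\Lambda),\qquad Y:=\W(V\sm\ovl B),\qquad Z:=\W(B'\sm\ovl B).
\]
We first show, with no degeneracy or collar assumption, that
\begin{equation}\label{Eq:Main}
X\le\frac{2\pi}3+\frac83\,d\,\sqrt{Z\,(Y+\pi D)}.
\end{equation}
Choose a set $S\subset V$ of exactly $D+1$ points that contains the singular values of $f$.

Let $v$ and $b$ be the heights in the annuli $V\sm\ovl B$ and $B'\sm\ovl B$. The maximum principle gives $b\le v$ on $B'\sm\ovl B$. Hence the annulus $A:=\{1/2<b<1\}$ lies in the closed Jordan disk $K:=\ovl B\cup\{v\ge1/2\}$. Halving the height of a cylinder doubles its width, so $\W(A)=2Z$ and $\W(V\sm K)=2Y$. By Lemma~\ref{Lem:Area},
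\[
\Area_{V\sm S}(A\sm S)\le 2Y+2\pi D.
\]
Only finitely many horizontal circles of $A$ meet $S$. The second inequality in \eqref{Eq:LA} therefore provides a horizontal circle $\beta\subset A\sm S$ with
\begin{equation}\label{Eq:Short}
\ell_{V\sm S}(\beta)^2\le 2Z\,(2Y+2\pi D).
\end{equation}

Since $f\colon\Lambda'\to B'$ is proper of degree $d$, the set $\Lambda'\cap f^{-1}(\beta)$ consists of finitely many disjoint smooth Jordan curves, each covering $\beta$ at most $d$ times. Together they separate $\ovl\Lambda$ from $\partial\Lambda'$, because $\beta$ separates $\ovl B$ from $\partial B'$. So one of them, call it $\gamma$, surrounds $\Lambda$. The covering $f\colon U\sm f^{-1}(S)\to V\sm S$ is a local hyperbolic isometry, and the inclusion $U\sm f^{-1}(S)\hookrightarrow U$ does not increase lengths, by the Schwarz lemma. Thus
\[
\ell_U(\gamma)\le d\cdot\ell_{V\sm S}(\beta)\le 2d\,\sqrt{Z\,(Y+\pi D)}
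\]
by \eqref{Eq:Short}, and Lemma~\ref{Lem:Length} yields \eqref{Eq:Main}.

Now let $X>1/\eps$. Since $d\le D$ and $\eta\le1$, we have $\pi d^2D<\eta X/32$ and $2\pi/3<X/48$. If both alternatives of the theorem failed, we would also have $Z\le X/\eta$ and $d^2Y\le\eta X/10$. Substituting these four bounds in \eqref{Eq:Main} and dividing by $X$, we would get
\[
1<\frac1{48}+\frac83\sqrt{\frac1{10}+\frac1{32}}=\frac1{48}+\sqrt{\frac{14}{15}}<\frac1{48}+\frac{29}{30}<1.
\]
This contradiction proves the theorem. \qed

\begin{remark}[Finite degree]
The collar-free estimate of \cite[Remark 3]{Dr} also follows. Let $f\colon U\to V$ be proper of degree $D$, so that it has fewer than $D$ singular values. Extend the flat metric of $V\sm\ovl B$ by zero to $\ovl B$ and pull it back by $f$. The first inequality in \eqref{Eq:LA} then gives $X\le DY$. If $X>32\pi D^2$, it follows that $\pi D<Y/32$, and \eqref{Eq:Main} implies $(47X/48)^2<\frac{22}{3}d^2YZ$. Hence
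\[
\modulus(V\sm\ovl B)\,\modulus(B'\sm\ovl B)<8d^2\modulus(U\sm\ovl\Lambda)^2
\qquad\text{whenever}\qquad
\modulus(U\sm\ovl\Lambda)<\frac1{32\pi D^2}.
\]
\end{remark}

\end{document}
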